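\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[algo2e,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Short Proofs for Generalized $k$-Server in Uniform Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the generalized $k$-server problem, $k$ servers move in separate metric
spaces. A request names one point in each space, and at least one of these
points must be covered. Bansal, Eli\'a\v{s}, Koumoutsos and Nederlof proved
that uniform metrics admit a deterministic $O(k2^k)$-competitive algorithm,
by dividing the input into phases and bounding the rank of a matrix attached
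to each phase.

We give a three-paragraph proof, with ratio $k(2^k-1)$ and no additive term.
The algorithm is a single rule: when forced to move, satisfy the longest
possible suffix of the requests. The analysis keeps the polynomial of Bansal
et al., but needs neither their phases nor their matrix. We also give short
proofs of their other two upper bounds. For weighted uniform metrics, this
improves the ratio from $2^{2^{k+3}}$ to $2^{2^{k+2}}$.
\end{abstract}

\section{Introduction}

The \emph{generalized $k$-server problem} of Koutsoupias and
Taylor~\cite{KT04} has servers $s_1,\dotsc,s_k$ that move in metric spaces
$M_1,\dotsc,M_k$ respectively. Both \emph{states} and \emph{requests} are
elements of $M_1\times\dotsb\times M_k$. A state $q$ \emph{satisfies} a
request $r$ if $q_i=r_i$ for some $i$, and \emph{violates} it otherwise. At
time $t$, an online algorithm $\ALG$ sees the request $r^t$, passes from its
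state $q^{t-1}$ to a state $q^t$ satisfying $r^t$, and pays the distance its
servers travel. The $k$-server problem~\cite{MMS90} is recovered by taking
equal spaces and requests with equal coordinates.

Let $\OPT$ be an optimal offline solution with the same initial state $q^0$.
We call $\ALG$ \emph{$\rho$-competitive} if
$\cost(\ALG)\le\rho\cdot\cost(\OPT)+\beta$ for some $\beta$ independent of
the requests, and \emph{strictly} $\rho$-competitive if $\beta=0$. In the
\emph{uniform} case, any two distinct points of $M_i$ are at distance $1$. In
the \emph{weighted uniform} case, they are at distance $w_i>0$.

\subsection{Previous Work}

\paragraph{Uniform metrics.}
No deterministic algorithm has ratio below $2^k-1$~\cite{KT04}. The main
theorem of Bansal, Eli\'a\v{s}, Koumoutsos and Nederlof~\cite{BEKN} is an
upper bound of $k2^k$. Their algorithm satisfies all requests of the current
phase, and restarts when this becomes impossible. To bound the length of a
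phase, they evaluate $\prod_i(x_i-y_i)$ on all pairs of a state and a
request. The resulting matrix has nonzero determinant, and an explicit
factorization shows that its rank is at most $2^k$. We know of no other proof
of this theorem.

Bansal et al.\ also obtained a randomized ratio of $O(k^3\log k)$.
Bienkowski, Je\.z and Schmidt~\cite{BJS19} lowered it to $O(k^2\log k)$, and
Hwang~\cite{Hwa26} recently showed that the right order is $k\log k$.

\paragraph{Weighted uniform metrics.}
Extending an algorithm of Fiat and Ricklin~\cite{FR94}, Bansal et al.\ proved
a deterministic ratio of $2^{2^{k+3}}$. Doubly exponential growth is
unavoidable for deterministic algorithms~\cite{BEK17}, though not for
randomized ones~\cite{BMC25,Hwa26}.

\subsection{Our Results}

Our main purpose is a simpler proof of the deterministic bound, which comes
out in a slightly stronger form.

\begin{theorem}\label{thm:det}
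Generalized $k$-server on uniform metrics has a deterministic algorithm that
is strictly $k(2^k-1)$-competitive.
\end{theorem}

Two changes shorten the argument. First, the algorithm never restarts. Like
the Least Recently Used rule for paging~\cite{ST85}, it looks as far back as
it can. It therefore behaves well on \emph{every} interval in which $\OPT$
stands still, and its moves are charged directly to those of $\OPT$. This
removes the phases, the rule for ending them, and the additive term. Second,
we attach one polynomial to each request and observe that every move enlarges
their span. This removes the matrix, its determinant and its factorization.

We simplify the polynomial method here and do not replace it. The polynomial
is that of~\cite{BEKN}, and the independence argument is classical:
Blokhuis~\cite{Blo93} used it to shorten a rank argument of Calderbank et
al.~\cite{CFGLS93} on the Sperner capacity of the cyclic triangle. The
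Appendix gives a reason to keep this step. It shows that an $O(k2^k)$ ratio,
achieved by any deterministic algorithm, implies the theorem of Calderbank et
al., for which we know only linear-algebraic proofs.

\medskip
The other two upper bounds of~\cite{BEKN} also have short proofs, which are
independent of the first. We begin with the randomized one.

\begin{theorem}\label{thm:rand}
Generalized $k$-server on uniform metrics has a randomized algorithm that is
strictly $O(k^2\log k)$-competitive against an oblivious adversary.
\end{theorem}

This is the ratio of~\cite{BJS19}, and it is weaker than that
of~\cite{Hwa26}. We include it because the proof needs no potential function.

\medskip
Our last result concerns weights.

\begin{theorem}\label{thm:weighted}
Generalized $k$-server on weighted uniform metrics has a deterministic
$2^{2^{k+2}}$-competitive algorithm.
\end{theorem}

Up to its parameters, the algorithm is that of~\cite{FR94,BEKN}. The analysis
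in~\cite{BEKN} lets the adversary skip requests up to a threshold, and must
then count the subphases in which the threshold is exceeded. We charge a
price for skipped requests instead. The inductive hypothesis becomes one
linear inequality, which can simply be averaged.

\section{Deterministic algorithm for uniform metrics}

This section contains the entire proof of Theorem~\ref{thm:det}.

\medskip
\begin{algorithm2e}[H]
\DontPrintSemicolon
If the current state satisfies $r^t$, stay.\;
Otherwise, move to any state satisfying $r^s,\dotsc,r^t$, with $s$ as small
as possible.\;
\caption{Longest suffix, at time $t$.}
\end{algorithm2e}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Until $\OPT$ first moves, $q^0$ satisfies every request and $\ALG$ pays
nothing. From then on, start a new interval at each time when $\OPT$ changes
its state. There are at most $\cost(\OPT)$ intervals and a move of $\ALG$
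costs at most $k$, so it suffices to show that $\ALG$ moves at most $2^k-1$
times in each.

Fix an interval, let $a$ be its first time, and let $z$ be the state of
$\OPT$ during it. At every time $t$ of the interval, $q^t$ satisfies all of
$r^a,\dotsc,r^t$. If $\ALG$ stays, this follows by induction on $t$. If it
moves, then $s\le a$, because $z$ satisfies these requests.

Label the finitely many points that occur in the requests and in the two
solutions by distinct real numbers, and put
\[ f_t(x)=\prod_{i=1}^k\,(x_i-r^t_i). \]
A state satisfies $r^t$ exactly when it is a zero of $f_t$. If $\ALG$ moves
at a time $t$ of the interval, then $f_a,\dotsc,f_{t-1}$ vanish at $q^{t-1}$
and $f_t$ does not, so $f_t$ is not in their span. Thus each move raises the
dimension of $\operatorname{span}(f_a,\dotsc,f_t)$ by one. This span lies in
the space generated by the $2^k$ monomials $\prod_{i\in S}x_i$,
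$S\subseteq\{1,\dotsc,k\}$. It omits the constant $1$, since all its members
vanish at $z$. Hence its dimension never exceeds $2^k-1$.
\end{proof}

\section{Randomized algorithm for uniform metrics}

An \emph{expert} is an ordering of the $k$ servers. It starts with no server
placed. When a request $r$ is covered by none of its placed servers, it
places its next server $s_i$ at $r_i$ and leaves it there. If no server is
left, the expert \emph{dies}. The $k!$ experts correspond to the branches of
the tree used in~\cite{BEKN,BJS19}.

\begin{lemma}\label{lem:survive}
If one state $z$ satisfies every request of a sequence, then some expert
survives that sequence.
\end{lemma}
\begin{proof}
Build the ordering while reading the sequence, keeping every placed server
$s_i$ at $z_i$. If a request $r$ is not yet covered, take an $i$ with
$r_i=z_i$. The server $s_i$ is still unplaced, so we may put it next in the
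ordering. At the end, append the unused servers in any order.
\end{proof}

\paragraph{Randomized algorithm.}
We follow a random live expert, as in the standard algorithm for uniform task
systems~\cite{BLS92}. The first request violated by $q^0$ opens the first
phase. At the start of a phase, reset all experts and list them in uniformly
random order. On each request, update the experts and copy the placed servers
of the first live one. A request that kills all remaining experts is treated
instead as the first request of a new phase.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
The starting times $t_1<t_2<\dotsb$ of the phases, and the times at which
experts die, depend only on the requests. Now $\OPT$ moves by time $t_1$, and
by Lemma~\ref{lem:survive} it also moves in each interval $(t_j,t_{j+1}]$. So
there are at most $\cost(\OPT)$ phases.

Within a phase, following one expert costs at most $k$ in total, as it places
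each server at most once. The $j$th expert of the list is followed only if it
strictly outlives the $j-1$ experts before it. By symmetry, this has
probability at most $1/j$. The expected cost of a phase is therefore at most
$k\sum_{j\le k!}1/j\le k(1+k\ln k)$.
\end{proof}

\section{Algorithm for weighted uniform metrics}

\paragraph{Notation and Preliminaries.}
Sort the weights so that $w_1\le\dotsb\le w_k$ and round each up to a power
of two. This loses a factor of at most $2$ in the ratio. Our algorithm
ignores every request that its current state satisfies. Deleting these
requests cannot increase the optimal cost, so we assume there are none. Put
\[ c_1=2,\qquad c_i=(2c_{i-1})^2,\qquad\text{so that}\quad
   c_i=2^{3\cdot2^{i-1}-2}. \]

\subsection{Algorithm Description}

A \emph{$1$-phase} consists of two requests, each served by moving $s_1$. For
$i\ge2$, an \emph{$i$-phase} consists of $b=2c_{i-1}$ \emph{blocks}, and each
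block consists of $w_i/w_{i-1}$ consecutive $(i-1)$-phases.

During the first block, $s_i$ stays where it is. Let $p_2,\dotsc,p_b$ be the
$b-1$ points of $M_i$ requested most often in that block. (If $M_i$ has fewer
points, list all of them, with repetitions.) As soon as block $j-1$ ends,
$s_i$ moves to $p_j$, and it remains there during block~$j$.\footnote{A move
made between two requests can be merged into the response to the second one
at no extra cost.} The algorithm runs one $k$-phase after another.

\subsection{Analysis}

All complete $i$-phases have the same number of requests. By induction, an
$i$-phase costs $\ALG$ at most $c_iw_i$: this is clear for $i=1$, and for
$i\ge2$ the cost is at most $b(c_{i-1}+1)w_i\le b^2w_i=c_iw_i$.

For a time interval $P$, let $C(P)$ be the cost of $\OPT$ during $P$. Let
$u_i(P)$ be the fraction of the requests of $P$ that $\OPT$ covers with none
of its servers $s_1,\dotsc,s_i$.

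\begin{lemma}\label{lem:price}
Every complete $i$-phase $P$ satisfies $u_i(P)+C(P)/w_i\ge1/c_i$.
\end{lemma}
\begin{proof}
We use induction on $i$. If $\OPT$ moves $s_i$ during $P$, then
$C(P)/w_i\ge1$. So suppose that it keeps $s_i$ at a point $p$. For $i=1$, the
two requests of $P$ differ in their first coordinate, as the second one was
not ignored. Hence $u_1(P)\ge1/2$.

For $i\ge2$, there is a block $B$ in which at most a $1/b$ fraction of the
requests have $r_i=p$. Indeed, if $p=p_j$, then block $j$ has no such
request, since it would have been ignored. If $p$ is not on the list, take
the first block, where $b-1$ other points are requested at least as often as
$p$. Thus $u_i(B)\ge u_{i-1}(B)-1/b$.

Averaging the inductive hypothesis over the $w_i/w_{i-1}$ equally long phases
that form $B$ gives $u_{i-1}(B)+C(B)/w_i\ge1/c_{i-1}=2/b$. Since $B$ contains
a $1/b$ fraction of the requests of $P$,
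\[
u_i(P)+\frac{C(P)}{w_i}
 \ \ge\ \frac1b\Bigl(u_i(B)+\frac{C(B)}{w_i}\Bigr)
 \ \ge\ \frac1b\Bigl(\frac2b-\frac1b\Bigr)
 \ =\ \frac1{c_i}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
As $\OPT$ satisfies every request, $u_k=0$. By Lemma~\ref{lem:price}, it pays
at least $w_k/c_k$ in every complete $k$-phase. Hence
$\cost(\ALG)\le c_k^2\cost(\OPT)+c_kw_k$. For the original weights, the ratio
is at most $2c_k^2=2^{3\cdot2^k-3}<2^{2^{k+2}}$.
\end{proof}

\appendix
\section{Lower Bounds}

None of the proofs above uses this appendix. Its purpose is to show that no
choice of algorithm avoids the combinatorial fact supplied by the dimension
count.

A \emph{chain} of length $\ell$ consists of states $q^1,\dotsc,q^\ell$ and
requests $r^1,\dotsc,r^\ell$ such that $q^t$ violates $r^t$ and satisfies
$r^s$ for all $s<t$. We turn a chain into a lower bound by combining the
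adversary of~\cite{KT04} with words of fixed composition, a standard device
in zero-error information theory.

\begin{proposition}
Suppose that there is a chain of length $\ell\ge2$ for $k$ servers, and let
$N$ be a positive multiple of $\ell$. Then every deterministic algorithm for
$kN$ servers on uniform metrics has ratio at least
$\bigl(\ell^N/(N+1)^\ell-1\bigr)/(kN)$.
\end{proposition}
\begin{proof}
The states of a chain are distinct, and each $M_i$ has at least two points.
Take $N$ groups of servers, each on a copy of $M_1,\dotsc,M_k$. Let $W$ be
the set of words in $\{1,\dotsc,\ell\}^N$ that use each letter $N/\ell$
times. It is the largest of at most $(N+1)^\ell$ composition classes, so
$|W|\ge\ell^N/(N+1)^\ell$. For $v\in W$, put
$Q(v)=(q^{v_1},\dotsc,q^{v_N})$. We claim that every state $x$ violates some
request that is violated by at most one $Q(v)$.

If $x=Q(v)$, take the request $(r^{v_1},\dotsc,r^{v_N})$. Any other $v'\in W$
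has the same sum of letters as $v$, so $v'_j>v_j$ for some $j$, and $Q(v')$
satisfies the request in group $j$.

Otherwise, some $q^t$ appears in fewer than $N/\ell$ groups of $x$. Take a
request that differs from $x$ in every coordinate and agrees with
$y=(q^t,\dotsc,q^t)$ in every coordinate where $y$ differs from $x$. Each
$Q(v)$ equals $q^t$ in some group where $x$ does not, and so it satisfies
this request. This proves the claim.

The adversary always issues such a request against the current online state.
The algorithm pays at least $1$ per request. Any $|W|-1$ consecutive requests
are satisfied by a single $Q(v)$, which the adversary can reach at cost at
most $kN$.
\end{proof}

Taking $N$th roots and letting $N\to\infty$, we see that an $O(k2^k)$ ratio
for all $k$ forces every chain to have length at most $2^k$. Now let
$D\subseteq\mathbb{Z}_3^k$ be such that every ordered pair of distinct
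$x,y\in D$ has $y_i=x_i+1$ for some $i$. The states $x\in D$ with the
requests $x+(1,\dotsc,1)$ form a chain, so $|D|\le2^k$. This is the bound on
the Sperner capacity of the cyclic triangle proved in~\cite{CFGLS93,Blo93}.

\end{document}
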